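\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\aff}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\oo}{\mathcal O}
\newcommand{\XX}{\mathcal X}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\F}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fc}{\mathfrak c}
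\newcommand{\vir}{\mathrm{vir}}
\newcommand{\sst}{\mathrm{ss}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\mov}{\mathrm{mov}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title[Riemann-Roch for cohomologically proper stacks]{Virtual Riemann-Roch Theorems\\ for Cohomologically Proper Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the virtual Grothendieck-Riemann-Roch theorem of Fantechi and G\"ottsche from schemes to quotient Artin stacks, and replace properness by coherence of the higher direct images. The stack need not have a moduli space. We only ask that it be covered by open substacks which have one, and for quotients by tori this is automatic. The formula is a finite sum of virtual integrals over Deligne-Mumford stacks, in general nonseparated, whose points are counted with explicit multiplicities of either sign. We also show by an example that the theorem does not extend to virtually smooth targets if the direct image is to be a class of vector bundles.
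\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\XX$ be an algebraic stack with a perfect obstruction theory, $f:\XX\to Y$ a morphism to a scheme, and $V\in K^0(\XX)$. When $\XX$ is a scheme embeddable in a smooth one, $f$ is proper and $Y$ is smooth, Fantechi and G\"ottsche \cite[Theorem 3.3]{FG} proved that
\begin{equation}\label{FG}
\ch(f_*(V\otimes\oo^\vir_\XX))\td(T_Y)\cap[Y]=f_*\big(\ch(V)\td(T^\vir_\XX)\cap[\XX]^\vir\big).
\end{equation}
The left hand side is defined as soon as the functors $R^if_*$ preserve coherence, that is, as soon as $f$ is \emph{cohomologically proper}. For Artin stacks this is far weaker than properness. It holds when $\XX$ has a good moduli space proper over $Y$. It also holds for many stacks with no moduli space, for instance the quotient by a torus of the complement of an attracting fixed point in a smooth projective variety. The right hand side of \eqref{FG} is then undefined.

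In this paper we find a replacement for the right hand side. The main result, Theorem~\ref{GRR}, is a virtual Grothendieck-Riemann-Roch formula in the Chow group of $Y$ for cohomologically proper morphisms $[X/G]\to Y$. We keep the embedding hypothesis of \cite{FG}, and we assume that $X$ is covered by invariant open subsets having good quotients, for example affine ones. These quotients need not be proper over $Y$ and need not glue. If $G$ is a torus such a cover always exists, so in that case cohomological properness is the only condition.

The formula is a finite sum indexed by cosets $\Gamma$ of subtori of $G$. Each term is a virtual integral over a Deligne-Mumford stack $\ZZ_\Gamma$, averaged over a compact torus in $\Gamma$. The stacks $\ZZ_\Gamma$ are usually not separated, so cycles on them have no ordinary pushforward. We attach an integer multiplicity to each of their points, and prove that coherence of direct images forces these multiplicities to satisfy conservation of number. The weighted pushforward of cycles is therefore well defined. For a torus the multiplicity of a point is one minus the Euler characteristic of a slice of the fan of its orbit closure, and it can be negative.

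The statement one would like to have covers all cohomologically proper morphisms from virtually smooth quotient stacks. For nonabelian $G$ we fall short of it. Our covering hypothesis forces closed points to have reductive stabilizers, and beyond this we reach only the stacks of Remark~\ref{proper}.

At the beginning of \cite[Section 3]{FG} the authors ask for a version of \eqref{FG} in which $Y$ is only virtually smooth. Our theorem allows any $Y$, with the left hand side written by means of the Baum-Fulton-MacPherson map. In the last section we show that the more literal version, with a direct image in $K^0(Y)$, is false, even for projective schemes.

Formula \eqref{FG} was obtained for dg-manifolds by Ciocan-Fontanine and Kapranov \cite{CFK}. It has since been extended to derived schemes and virtual pullbacks \cite{LS,Qu}, to the equivariant setting \cite{RS}, and to almost perfect obstruction theories \cite{Sa}. Tonita \cite{Tn} gave a virtual form of the orbifold formula of Kawasaki and To\"en \cite{Ka,To}. Khan \cite{Kh} compared the structure sheaf with the virtual class on quasi-smooth derived Artin stacks. In these works direct images are taken along proper morphisms.

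For nonproper stacks the closest earlier results are the nonabelian localization formulas of Teleman and Woodward \cite{TW} and Halpern-Leistner \cite{HL}; see \cite{KM} for applications to enumerative invariants. They are identities in $K$-theory, and they use a derived structure and a $\Theta$-stratification, neither of which we assume. The shape of our sum over subtori comes from Paradan's decomposition of multiplicity functions \cite{Pa,SV}, and the induction in \S\ref{end} adapts an argument of De Concini, Procesi and Vergne \cite{DPV}. Perturbing by a generic weight on the flag variety is the shift desingularization of Meinrenken and Sjamaar \cite{MS}. Signed multiplicities of a related kind occur in the theory of multi-fans \cite{HM}. The new ingredient is the comparison, in \S\S\ref{cons}--\ref{asym}, between coherent direct images and weighted cycles on a nonseparated stack.

\section{Background material}

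\subsection{Conventions}
We work over $\C$. Schemes and algebraic spaces are of finite type, and separated unless we say otherwise. As in \cite{FG}, $K^0$ and $K_0$ are the Grothendieck groups of vector bundles and of coherent sheaves. These groups and the Chow groups $A_*$ are taken with complex coefficients. For a vector bundle $F$ we put $\lambda(F):=\sum_i(-1)^i[\bigwedge^iF^\vee]$, and $\lambda(F-F'):=\lambda(F)/\lambda(F')$ when the quotient makes sense.

The group $G$ is a product of general linear groups; this includes tori and the trivial group. We write $T$ for its diagonal torus, $W$ for the Weyl group, $B\supset T$ for a Borel subgroup, and $U$ for the unipotent radical of $B$. The character lattice $\Lambda$ of $T$ carries its standard inner product, and $e^\mu$ is the one-dimensional representation of weight $\mu\in\Lambda$. The \emph{ample chamber} in $\Lambda_\R$ is the open Weyl chamber containing the $\mu$ for which $G\times^Be^\mu$ is ample on $G/B$.

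For a subset $D\subset T$, a superscript $D$ denotes the fixed part under the closed subgroup generated by $D$. Thus $G^D$ is again a product of general linear groups, with Borel subgroup $B^D$. For a subtorus $H$ we write $H^\perp\subset\Lambda$ for the character lattice of $T/H$.

\subsection{Equivariant Grothendieck groups}\label{Kth}
Pullback along a torsor under a vector bundle is an isomorphism on equivariant $K_0$ \cite{Th2} and on equivariant Chow groups. In particular $K_0^B(X)=K_0^T(X)$ for a $B$-scheme $X$. If $X$ is a $G$-scheme, the projective bundle theorem shows that this group is spanned by the classes $e^\mu\F$ with $\F$ a $G$-equivariant sheaf. We need the localization theorem of \cite{Th4} in the following form.

\begin{Lemma}\label{loc}
Let $X$ be a $T$-scheme and $D\subset T$ a closed subgroup. Let $S_D$ be the multiplicative set generated by the $1-e^\mu$ with $\mu$ nontrivial on $D$.
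\begin{enumerate}
\item Pushforward $S_D^{-1}K_0^T(X^D)\to S_D^{-1}K_0^T(X)$ is an isomorphism. We denote its inverse by $\loc_D$.
\item If $F$ is an equivariant bundle on $X^D$ with $F^D=0$, then $\lambda(F)$ acts invertibly on $S_D^{-1}K_0^T(X^D)$.
\item If $\mu$ is trivial on all stabilizers, then $1-e^\mu$ is nilpotent on $K_0^T(X)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
By \cite[Proposition 4.10]{Th1}, $X$ has a finite stratification by subschemes $T/D'\times Z$, with trivial action on $Z$. If $\mu$ is trivial on $D'$, then $e^\mu$ acts as the identity on all equivariant $K$-groups of such a stratum. After refining the stratification, $F$ is a sum of characters on each stratum of $X^D$. The three claims now follow from the localization sequences.
\end{proof}

\subsection{Equivariant Riemann-Roch}\label{tau}
Let $\tau_Y:K_0(Y)\to A_*(Y)$ be the map of \cite[Theorem 18.3]{Fu}, and $\tau^T$ its equivariant version \cite[Theorem 3.1]{EG1}. They commute with proper pushforward, and turn tensor product with $V$ into cap product with $\ch(V)$. They commute, up to the relative Todd class, with pullback along quasiprojective smooth morphisms and along lci morphisms of equivariantly embeddable schemes.

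Suppose that a connected solvable group $B=TU$ acts on $X$ with finite stabilizers. Then $\ZZ=[X/B]$ is a Deligne-Mumford stack, possibly nonseparated. Its group $A_*(\ZZ)$ of cycles modulo rational equivalence \cite{Vi} equals $A_*^T(X)$ up to a shift of degree \cite{Kr}. We put $\tau_\ZZ:=\td(\fu)^{-1}\tau^T$. By Lemma~\ref{loc}(3), the $\C[\Lambda]$-module $K_0(\ZZ)$ is the direct sum of its localizations $K_0(\ZZ)_g$ at finitely many torsion points $g\in T$. The map $\tau_\ZZ$ vanishes on the summands with $g\ne1$, and it maps $K_0(\ZZ)_1$ isomorphically onto $A_*(\ZZ)$ \cite[Section 5]{EG1}.

\subsection{Cohomologically proper morphisms}
We call a morphism $f:[X/G]\to Y$ \emph{cohomologically proper} if $R^if_*\F$ is coherent for every coherent $\F$ and every $i$; compare \cite{HLP}. Here $R^if_*\F$ is the $G$-invariant part of the direct image from $X$, so it vanishes for large $i$, and we get $f_*:K_0^G(X)\to K_0(Y)$. Since $[X/B]\to[X/G]$ is a flag bundle, $f$ is cohomologically proper if and only if $[X/B]\to Y$ is.

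\begin{Lemma}\label{base}
Cohomological properness is preserved by projective base change $Y'\to Y$.
\end{Lemma}
\begin{proof}
We may assume that $Y'=\PP^n_Y$. Let $\mathcal E$ be the derived direct image on $Y'$ of a coherent sheaf. For every $k$, the direct image of $\mathcal E(k)$ on $Y$ has coherent cohomology, as one sees by pushing forward first along $\PP^n$. Beilinson's resolution of the diagonal then shows that $\mathcal E$ has coherent cohomology.
\end{proof}

\section{Virtual Riemann-Roch theorems}

In this section we construct the terms of the formula, state it, and reduce it to a statement about arbitrary coherent sheaves.

\subsection{Setup and notation}\label{setup}
Let $X$ be a $G$-scheme and $\XX=[X/G]$. A \emph{chart} is an invariant open subscheme which has a good quotient, that is, an invariant affine morphism $q$ to an algebraic space $M$ with $\oo_M=(q_*\oo)^G$. From now on we fix:
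\begin{enumerate}
\item an equivariant closed embedding of $X$ in a smooth $G$-scheme $A$, with ideal sheaf $J$;
\item a finite cover of $X$ by charts $X_i$;
\item a cohomologically proper morphism $f:\XX\to Y$ to a scheme;
\item a perfect obstruction theory $\phi:E^\bullet\to\tau_{\ge-1}L_\XX$.
\end{enumerate}
In (4) we mean that $E^\bullet$ is perfect of amplitude $[-1,1]$, that $h^0(\phi)$ and $h^1(\phi)$ are isomorphisms, and that $h^{-1}(\phi)$ is surjective. We write $T^\vir_\XX\in K^0(\XX)$ for the class of the dual of $E^\bullet$.

Every stack with affine diagonal and the resolution property has a presentation satisfying (1), by \cite{Tt,Gr}. If $G$ is a torus, then (1) implies that a cover as in (2) exists, by Sumihiro's theorem \cite{Su}.

For a nonempty set $I$ of indices, put $X_I:=\bigcap_{i\in I}X_i$ and $\ve_I:=(-1)^{|I|-1}$. The scheme $X_I$ is affine over the product of the quotients of the $X_i$, so it is a chart. Likewise $X_I^H$ is a chart for the action of $G^H$ on $X^H$. On each chart, $f$ factors through the good quotient.

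\subsection{Virtual fundamental classes and structure sheaves}
By (1) there are enough equivariant vector bundles on $X$ \cite{Th3}. Hence $\phi$ is represented by a map from a complex of bundles $[E^{-1}\to E^0\to E^1]$ to $[J/J^2\to\Omega_A|_X\to\fg^\vee\otimes\oo_X]$. Let $F$ be the kernel of the surjection $E^1\oplus\Omega_A|_X\to\fg^\vee\otimes\oo_X$, and put $E_i:=(E^{-i})^\vee$. The mapping cone of $\phi$ gives an exact sequence
\begin{equation}\label{seq}
E^{-1}\to E^0\oplus J/J^2\to F\to0,
\end{equation}
and we have
\begin{equation}\label{Tvir}
T_A|_X+E_0-F^\vee-E_1=T^\vir_\XX+\fg .
\end{equation}
Let $N:=\Spec\Sym(J/J^2)$. By \eqref{seq}, $F^\vee$ acts freely on $N\times_XE_0$, and the quotient is a closed subscheme of $E_1$. The normal cone $C_{X/A}\subset N$ is invariant under $T_A|_X$, so we get a cone
$$C(E):=(C_{X/A}\times_XE_0)/F^\vee\subset E_1 .$$
With $s_0$ the zero section of $E_1$, the virtual structure sheaf and the virtual class are
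$$\oo^\vir_\XX:=s_0^*[\oo_{C(E)}]\in K_0^G(X),\qquad [X]^\vir:=s_0^*[C(E)]\in A_*^G(X).$$
This is the construction of \cite{BF,AP}, written in a presentation.

Let $D\subset T$ be a closed subgroup. Restrict \eqref{seq} to $X^D=X\cap A^D$, take $D$-fixed parts, and replace the fixed part of $J/J^2$ by its quotient, the conormal sheaf of $X^D$ in $A^D$. We obtain a sequence of the same kind for $X^D\subset A^D$. As in \cite{GP}, it defines a cone $C(E^\fix)$ and $T/D$-equivariant classes $\oo^\vir_{X^D}$ and $[X^D]^\vir$. We write
$$T^\vir_\XX|_{X^D}=T_D^\vir+N_D^\vir$$
for the decomposition into fixed and moving parts.

\subsection{Two fundamental identities}
The next lemma adapts \cite[Section 3]{FG} and the virtual localization formula \cite{GP,Qu} to our setup.

\begin{Lemma}\label{ident}
Let $D'\subset D$ be closed subgroups of $T$.
\begin{enumerate}
\item $\tau^{T/D'}(\oo^\vir_{X^D})=\td(T_D^\vir+\fg^D)\cap[X^D]^\vir$.
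\item $\loc_D(\oo^\vir_{X^{D'}})=\oo^\vir_{X^D}/\lambda(N')$, where $N'$ is the $D$-moving part of $T^\vir_{D'}+\fg^{D'}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The proof uses only the torus action, \eqref{seq} and \eqref{Tvir}, all of which pass to fixed loci. So we may take $D=1$ in (1) and $D'=1$ in (2).

(1) Specialization from $A$ to $C_{X/A}$ is defined by restriction to a principal divisor in the deformation space, so it commutes with $\tau^T$. Hence $\tau^T(\oo_{C_{X/A}})=\td(T_A)\cap[C_{X/A}]$. Comparing pullbacks along the two affine bundles $C_{X/A}\leftarrow C_{X/A}\times_XE_0\to C(E)$, we get
$$\tau^T(\oo_{C(E)})=\td(T_A+E_0-F^\vee)\cap[C(E)].$$
Applying $s_0^*$ contributes the factor $\td(-E_1)$, and we conclude by \eqref{Tvir}.

(2) Define $\Psi:K_0^T(N)\to K_0^T(X)$ by pulling back to $N\times_XE_0$, descending to the quotient by $F^\vee$, pushing forward to $E_1$, and applying $s_0^*$. Then $\oo^\vir_\XX=\Psi[\oo_{C_{X/A}}]$. On the smooth scheme $A$ we have $\loc_D\oo_A=\oo_{A^D}/\lambda(T_A^\mov)$. Specialization commutes with pushforward from $A^D$. So after inverting $S_D$,
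$$[\oo_{C_{X/A}}]=[\oo_{C'}]/\lambda(T_A^\mov),\qquad C':=C_{X^D/A^D}.$$
Over $X^D$, each space in the definition of $\Psi$ is the product of a fixed and a moving factor. The inverse image of $C'$ in $N\times_XE_0$ is $(C'\times E_0^\fix)\times E_0^\mov$, and that of $C(E^\fix)\times0$ is $(C'\times E_0^\fix)\times(F^\vee)^\mov$. Multiplying their structure sheaves by $\lambda(E_0^\mov)$ and by $\lambda((F^\vee)^\mov)$ respectively gives in both cases the class of $(C'\times E_0^\fix)\times0$. Therefore
$$\lambda(E_0^\mov)\,\Psi[\oo_{C'}]=\lambda((F^\vee)^\mov)\,\lambda(E_1^\mov)\,\oo^\vir_{X^D}$$
in $K_0^T(X^D)$. Now use \eqref{Tvir}.
\end{proof}

\subsection{Sectors and multiplicities}
Fix a vector $\gamma$ in the ample chamber whose coordinates are linearly independent over $\Q$. For a subtorus $H\subset T$, write $\gamma=\gamma_H+\xi_H$ with $\gamma_H\in H^\perp_\R$ and $\xi_H$ orthogonal to $H^\perp$. Then $\gamma_H$ lies in no proper rational subspace of $H^\perp_\R$, and $(\mu,\xi_H)\neq0$ for all $\mu\in\Lambda\setminus H^\perp$. Since the roots of $G^H$ lie in $H^\perp$, the vector $\gamma_H$ is in the ample chamber of $G^H/H$.

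For $x\in X_I^H$, consider the $\mu$ such that, \'etale locally on the good quotient, $\oo_{X_I^H}\otimes e^\mu$ has a $B^H$-invariant section not vanishing at $x$. Let $c_I(x)\subset H^\perp_\R$ be the convex cone they span, and put
$$X_I^{H,\sst}:=\{x\in X_I^H\mid\gamma_H\in c_I(x)\}.$$

\begin{Lemma}\label{GIT}
\begin{enumerate}
\item The set $X_I^{H,\sst}$ is open and $B^H$-invariant, and its quotient stack by $B^H/H$ is separated and Deligne-Mumford.
\item There is an open cone $\fc_H\subset H^\perp_\R$ containing $\gamma_H$ with the following property. Let $\nu\in\fc_H\cap\Lambda$, let $Y'\to Y$ be a morphism, and let $\F$ be a coherent sheaf on $[X_I^H/(B^H/H)]\times_YY'$. For $n\gg0$, the derived direct image of $e^{n\nu}\F$ on $Y'$ is unchanged when $X_I^H$ is replaced by $X_I^{H,\sst}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The argument works for any connected reductive group, so we replace $G$ by $G^H/H$ and drop $H$. Let $q:X_I\to M$ be the good quotient, and put $R_\mu:=(q_*\oo\otimes e^\mu)^B$. The algebra $\bigoplus R_\mu=(q_*\oo)^U$ is of finite type over $\oo_M$ \cite[Theorem 9.4]{Gs}. Its formation commutes with base change on $M$, because $G$ is linearly reductive.

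The cone $c_I(x)$ is spanned by the degrees of those local homogeneous generators which do not vanish at $x$. So only finitely many cones occur, they are rational polyhedral, and $\gamma$ lies on the boundary of none of them. Choose a convex open cone $\fc\ni\gamma$ in the ample chamber which meets none of these boundaries, for any $I$. For $\nu\in\fc\cap\Lambda$, the set $G\times^BX_I^\sst$ is then the semistable locus in $X_I\times G/B$ of the $M$-ample line bundle defined by $\nu$. It has the good quotient $\Proj\bigoplus_nR_{n\nu}$, which is projective over $M$.

A closed orbit in this locus has a reductive stabilizer, conjugate to a subgroup of $B$. Its identity component is therefore conjugate to a subtorus $K\subset T$ fixing some $x\in X_I^\sst$. Then $\gamma\in c_I(x)\subset K^\perp_\R$, so $K=1$. Hence every semistable point is stable, which gives (1).

For (2), regard $\F$ as a $G$-equivariant sheaf on $(X_I\times G/B)\times_YY'$. The invariant direct images of its twists on $M\times_YY'$ form a graded module, finitely generated over the pullback of $\bigoplus_nR_{n\nu}$. Apply Serre's theorems on $X_I\times G/B$ and on the $\Proj$. For $n\gg0$ they show that both derived direct images on $M\times_YY'$ equal the $n$-th piece of this module.
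\end{proof}

\begin{Definition}\label{sector}
For a subtorus $H$, put $X^{H,\circ}:=\bigcup_IX_I^{H,\sst}$. The \emph{multiplicity} of a point $x\in X^H$ is
$$m_H(x):=\sum_{I:\ x\in X_I^{H,\sst}}\ve_I .$$
A \emph{sector} is a coset $\Gamma\subset T$ of a subtorus $H$ which has finite order in $T/H$. To it we associate the Deligne-Mumford stack and the cycle class
$$\ZZ_\Gamma:=[(X^\Gamma\cap X^{H,\circ})/(B^\Gamma/H)],\qquad
\langle\ZZ_\Gamma\rangle^\vir:=\frac{c_{\rm top}(\fg^\Gamma/\fb^\Gamma)}{|W|}\cap[X^\Gamma]^\vir\big|_{\ZZ_\Gamma}.$$
For an integral closed substack $Z\subset\ZZ_\Gamma$ with generic point $z$ we put
$$f_{\Gamma*}[Z]:=m_H(z)\,\deg\big(Z/\overline{f(Z)}\big)\,\big[\overline{f(Z)}\big].$$
The degree includes the factor $1/|\mathrm{Aut}(z)|$, and it is zero if the dimension drops.
\end{Definition}

If $\ZZ_\Gamma$ is nonempty, then $\Gamma$ is a component of the $T$-stabilizer of a point. So only finitely many sectors matter. The class $\langle\ZZ_\Gamma\rangle^\vir$ has dimension $\rk T_\Gamma^\vir+\dim\Gamma$; for $\Gamma=\{1\}$ this is the virtual dimension of $\XX$.

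Choose a splitting $T\cong H\times T/H$. An equivariant bundle $V$ on $X^\Gamma$ is a sum of eigenbundles $V_\chi$ for the group generated by $\Gamma$. For $t\in\Gamma$ we put $\ch_t(V):=\sum_\chi\chi(t)\ch(V_\chi)$. The Chern characters here are $T/H$-equivariant, so they act on $A_*(\ZZ_\Gamma)$. Finally let
$$\Gamma_\gamma:=\{t\in\Gamma\mid\log|\mu(t)|=-(\mu,\xi_H)\text{ for all }\mu\in\Lambda\}.$$
This is a translate of the maximal compact subgroup of $H$, and we write $dt$ for its invariant probability measure.

\subsection{Main theorems}

\begin{Theorem}[virtual Grothendieck-Riemann-Roch]\label{GRR}
In the setup of \S\ref{setup}, each $f_{\Gamma*}$ respects rational equivalence. For every $V\in K^0(\XX)$ we have in $A_*(Y)$
$$\tau_Y\big(f_*(V\otimes\oo^\vir_\XX)\big)=\sum_\Gamma f_{\Gamma*}\left(\int_{\Gamma_\gamma}\frac{\ch_t(V)\,\td(T_\Gamma^\vir)}{\ch_t\lambda(N_\Gamma^\vir)}\,dt\ \cap\langle\ZZ_\Gamma\rangle^\vir\right).$$
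If $Y$ is smooth, the left hand side is $\ch(f_*(V\otimes\oo^\vir_\XX))\td(T_Y)\cap[Y]$.
\end{Theorem}
\begin{proof}
The first assertion is Corollary~\ref{rat}. The formula follows from Proposition~\ref{sheaves} and Lemma~\ref{enough} below.
\end{proof}

Taking $Y$ to be a point, and writing $\int^m$ for the degree counted with multiplicities, we obtain the following.

\begin{Corollary}[virtual Hirzebruch-Riemann-Roch]\label{HRR}
Suppose that $\XX$ satisfies {\rm(1), (2)} and {\rm(4)} of \S\ref{setup}, and that its coherent sheaves have finite dimensional cohomology. Then
$$\chi(\XX,V\otimes\oo^\vir_\XX)=\sum_\Gamma\int_{\Gamma_\gamma}\int^m_{\langle\ZZ_\Gamma\rangle^\vir}\frac{\ch_t(V)\,\td(T_\Gamma^\vir)}{\ch_t\lambda(N_\Gamma^\vir)}\,dt .$$
\end{Corollary}

If $G$ is trivial, there is one sector, its stack is $X$, and all multiplicities are $1$; we recover \eqref{FG}. If $X$ is a point and $E^\bullet=L_\XX$, only $\Gamma=T$ contributes, and we recover Weyl's integration formula for $\dim V^G$.

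We now state the result on arbitrary sheaves. For a subtorus $H$, let $\delta_H:K_0^T(X^H)\to K_0(Y)$ be the direct image along $[X^H/B^H]\to Y$. It is clearly defined for $H=1$, and Lemma~\ref{fixed} shows that it is always defined.

For $\mu\notin H^\perp$, expand $(1-e^\mu)^{-1}$ as $\sum_{n\ge0}e^{n\mu}$ if $(\mu,\xi_H)>0$, and as $-\sum_{n\ge1}e^{-n\mu}$ otherwise. An element of $S_H^{-1}K_0^T(X^H)$ then becomes a series of $H$-eigenclasses. For any $c$, only finitely many of the $H$-weights $\chi$ in this series satisfy $(\chi,\xi_H)\le c$. Taking the part of $H$-weight zero defines
$$\CT_H:S_H^{-1}K_0^T(X^H)\to K_0^{T/H}(X^H).$$

Let $g\in T/H$ have finite order, and let $\Gamma$ be the corresponding sector. Define an operator $t_g$ on $K_0(\ZZ_\Gamma)$ by multiplying each eigensheaf of $g$ by its eigenvalue, as in \cite{EG2}. Since $t_g(e^\mu\GG)=\mu(g)e^\mu t_g(\GG)$, it maps $K_0(\ZZ_\Gamma)_{g'}$ isomorphically onto $K_0(\ZZ_\Gamma)_{g'g^{-1}}$. In particular $\tau_{\ZZ_\Gamma}t_g$ factors through the localization at $g$. So we can define $Q_H:K_0^{T/H}(X^H)\to A_*(Y)$ by
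$$Q_H(\GG):=\sum_gf_{\Gamma*}\,\tau_{\ZZ_\Gamma}\,t_g\big(\lambda(\fu^H/\fu^\Gamma)\loc_g\GG\big),$$
where $\loc_g$ refers to the group generated by $g$.

\begin{Proposition}\label{sheaves}
For every subtorus $K\subset T$ and every $\GG\in K_0^T(X^K)$,
$$\tau_Y\,\delta_K(\GG)=\sum_{H\supset K}Q_H\,\CT_H\big(\lambda(\fu^K/\fu^H)\loc_H\GG\big).$$
\end{Proposition}

This is proved in the next section.

\begin{Lemma}\label{enough}
Proposition~\ref{sheaves} implies the formula of Theorem~\ref{GRR}.
\end{Lemma}
\begin{proof}
The alternating sum of the $G$-modules $H^q(G/B,\Omega^p)$ is $|W|$ times the trivial module. Hence
$$|W|\,f_*(V\otimes\oo^\vir_\XX)=\delta_1\big(\lambda(\fg/\fb)\,V\,\oo^\vir_\XX\big).$$
Apply the proposition with $K=1$. By Lemma~\ref{ident}(2), the term indexed by $H$ is $Q_H(\alpha_0\,\oo^\vir_{X^H})$, where $\alpha_0$ is the part of $H$-weight zero of
$$\alpha:=\lambda(\fg/\fb)\,\lambda(\fu/\fu^H)\,V\big/\lambda(N_H^\vir+\fg/\fg^H).$$
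Here, for each $H$-eigenbundle in the denominator, the inverse of its $\lambda$-class is expanded in symmetric powers of the bundle or of its dual, whichever has weight positive on $\xi_H$. After applying $\ch_t$, these series converge uniformly on $\Gamma_\gamma$ in each degree. Integration over $\Gamma_\gamma$ kills the nontrivial characters of $H$, so $\ch(t_g\alpha_0)=\int_{\Gamma_\gamma}\ch_t(\alpha)\,dt$.

Now use Lemma~\ref{ident}(2) for $X^\Gamma\subset X^H$, and then Lemma~\ref{ident}(1). We find that $\Gamma$ contributes the image under $f_{\Gamma*}$ of
$$\int_{\Gamma_\gamma}\ch_t\left(\frac{\lambda(\fg/\fb)\,\lambda(\fu/\fu^\Gamma)\,V}{\lambda(N_\Gamma^\vir+\fg/\fg^\Gamma)}\right)dt\cdot\td(T_\Gamma^\vir+\fg^\Gamma/\fb^\Gamma)\cap[X^\Gamma]^\vir .$$
It remains to note that $\lambda(\fg/\fb)\lambda(\fu/\fu^\Gamma)=\lambda(\fg/\fg^\Gamma)\lambda(\fg^\Gamma/\fb^\Gamma)$, and that $\ch\lambda(F')\td(F')=c_{\rm top}(F')$ for any bundle $F'$.
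\end{proof}

\begin{Remark}\label{proper}
Let $X'\to X$ be a proper equivariant morphism, and suppose that $[X'/G]$ satisfies (1) and (4) of \S\ref{setup}. Then Theorem~\ref{GRR} holds for $[X'/G]\to Y$, with the open sets $X^{H,\circ}$ and the multiplicities pulled back from $X$. Indeed, Proposition~\ref{sheaves} uses only (2) and (3) for $X$, and the operators $\loc$, $\CT$, $t_g$ and $\tau$ commute with proper pushforward. In particular $X'$ can be any equivariantly embeddable proper $G$-scheme.
\end{Remark}

\section{Riemann-Roch for arbitrary coherent sheaves}

In this section we prove Proposition~\ref{sheaves}. We first show that $Q_H$ computes $\tau_Y\delta_H$ after a large twist in the direction $\gamma_H$, and then remove the twist by induction on subtori.

\subsection{Fixed loci}

\begin{Lemma}\label{fixed}
Let $H\subset T$ be a subtorus and $i:X^H\to X$ the inclusion. Then $[X^H/G^H]\to Y$ is cohomologically proper, and for $\GG\in K_0^T(X^H)$,
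$$\delta_1(i_*\GG)=\delta_H\big(\lambda(\fu/\fu^H)\,\GG\big).$$
\end{Lemma}
\begin{proof}
Choose a cocharacter $\rho$ of $H$ with $X^\rho=X^H$ and $G^\rho=G^H$. Let $R\subset G$ be the unipotent subgroup whose Lie algebra $\fr$ is the positive weight part of $\fg$. Then $B':=B^HR$ is a Borel subgroup.

We first reduce to the case $B=B'$. There is a unit $\eta=\pm e^{\mu_0}$ with $\lambda(\fu/\fu^H)=\eta\lambda(\fr)$, and hence $\lambda(\fu)=\eta\lambda(\fu')$. Let $\Ind_B(e^\mu)$ be the virtual $G$-module $\chi(G/B,e^\mu)$. For a $G$-module $V$, the dimension of the invariants in $V\otimes\Ind_B(e^\mu)$ is the constant term of $Ve^\mu\lambda(\fu)$. Thus $\Ind_B(e^\mu)=\Ind_{B'}(\eta e^\mu)$. By \S\ref{Kth} and the projection formula, the direct image of any $\F\in K_0^T(X)$ from $[X/B]$ equals that of $\eta\F$ from $[X/B']$. So we may assume that $B=B'$.

Let $Z$ be the scheme-theoretic image of $R\times X^H\to X$; it is $B$-invariant. Over the good quotient of a chart, the algebra of $Z\cap X_i$ embeds in $\oo(R)\otimes\oo_{X_i^H}$. So its $\rho$-weights are nonpositive, and its weight zero part is $\oo_{X_i^H}$. This gives affine, $R$-invariant and $B^H$-equivariant retractions $Z\cap X_i\to X_i^H$, which glue to a morphism $r:Z\to X^H$. As $r(z)=\lim_{s\to0}\rho(s)z$, we have $r^{-1}(X_i^H)=Z\cap X_i$. Hence $r$ is affine, and the $\rho$-weight spaces of $r_*\F$ are coherent for every $T$-equivariant coherent sheaf $\F$ on $Z$.

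Suppose that $\F$ is $B$-equivariant. The cohomology of $R$ is that of $\fr$, and only $\rho$-weight zero contributes to direct images from $[X^H/B^H]$. So the derived direct image of $\F$ from $[Z/B]$ to $Y$ is that of the complex
$$\big(r_*\F\otimes{\textstyle\bigwedge}^\bullet\fr^\vee\big)_0$$
from $[X^H/B^H]$ to $Y$. If $\F=r^*\GG$, with $\GG$ a $B^H$-equivariant sheaf of $\rho$-weight zero, this complex is $\GG$. This proves cohomological properness.

We also get $\delta_1(\F)=\delta_H((\lambda(\fr)r_*\F)_0)$. The right hand side is an additive function of the underlying $T$-equivariant sheaf, so the equality holds on all of $K_0^T(Z)=K_0^B(Z)$. Apply it to $i_*\GG$.
\end{proof}

\subsection{Conservation of number}\label{cons}
In this subsection and the next we fix $H$, and replace $X$, $G$, $\gamma$ by $X^H$, $G^H/H$, $\gamma_H$. By Lemma~\ref{fixed} the morphism to $Y$ is still cohomologically proper. We drop $H$ from the notation, and use only that $G$ is connected reductive. The sectors under consideration are now the torsion points $g\in T$.

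The natural morphism $u_g:\ZZ_g\to\ZZ_1$ is finite. Indeed, it is the restriction of the inertia stack of $\ZZ_1$ to the conjugacy class of $g$ in $B$. This class is closed, being an orbit of $U$, and $\ZZ_1$ has finite inertia by Lemma~\ref{GIT}(1).

Fix $\nu\in\fc\cap\Lambda$ which is trivial on all finite $T$-stabilizers of points of $X$. Let $\F$ be a $B$-equivariant sheaf supported outside $X^\circ$. By Lemma~\ref{GIT}(2) and the \v Cech spectral sequence of the cover, $\delta(e^{n\nu}\F)=0$ for $n\gg0$. So for any $\F$, the tail of the sequence $\delta(e^{n\nu}\F)$ depends only on the class of $\F$ in $K_0(\ZZ_1)$. By Lemma~\ref{loc}(3) this tail is a polynomial in $n$. Its value at $n=0$ defines a homomorphism $\delta^\infty:K_0(\ZZ_1)\to K_0(Y)$, and
\begin{equation}\label{tail}
\delta(e^{n\nu}\F)=\delta^\infty(e^{n\nu}\F)\qquad\text{for }n\gg0 .
\end{equation}

Let $Z\subset\ZZ_g$ be an integral closed substack with generic point $z$, and let $Z_I\subset Z$ be the open substack defined by $X_I^\sst$. In the next two lemmas $I$ runs over the index sets with $Z_I\neq\emptyset$, so that $m(z)=\sum_I\ve_I$.

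\begin{Lemma}\label{model}
There are a smooth variety $Y'$ with a projective morphism $p:Y'\to Y$, an integral scheme $P$ which may be nonseparated, a proper generically finite surjection $h:P\to Z$, and a $Y$-morphism $\pi:P\to Y'$, with the following properties. There is a simple normal crossing divisor $D\subset Y'$ such that:
\begin{enumerate}
\item $\pi$ identifies $P_I:=h^{-1}(Z_I)$ with the complement of a reduced divisor $\partial_I\subset D$;
\item $h^*e^\nu$ has a nonzero rational section whose divisor on each $P_I$ is the restriction of a divisor $\Delta_I$, supported on the components of $D$ not in $\partial_I$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Each $Z_I$ is separated. By \cite[Th\'eor\`eme 16.6]{LMB} and Chow's lemma, there is a proper generically finite surjection $V_I\to Z_I$, where $V_I$ is open in a variety $\overline V_I$ projective over $Y$. Choose a common finite extension $L$ of the function fields of the $V_I$, such that the resulting maps $\Spec L\to Z$ are all isomorphic. Let $Y'$ be a smooth model of $L$, projective over $Y$, which dominates every $\overline V_I$. Let $P$ be the normalization in $\Spec L$ of the closure of its image in $Z\times_YY'$.

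The inverse image of $V_I$ in $Y'$ is normal with function field $L$. It is proper and quasi-finite, hence finite, over $Z_I\times_YY'$. So it equals $P_I$. In particular $P$ is a scheme, finite over $Z\times_YY'$. Now choose any nonzero rational section of $h^*e^\nu$, and replace $Y'$ by a log resolution of the sets $Y'\setminus P_I$ together with the divisors of this section on the $P_I$.
\end{proof}

The next lemma is the central step of the proof.

\begin{Lemma}\label{key}
\begin{enumerate}
\item For every $y\in Y'$ we have $\sum_{I:\,y\notin\partial_I}\ve_I=m(z)$.
\item $\delta^\infty(u_{g*}h_*[\oo_P])=m(z)\,p_*[\oo_{Y'}]$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The morphism $P\to\ZZ_1\times_YY'$ is finite. Extend the direct image of $\oo_P$ to a coherent sheaf $\F$ on $[X/B]\times_YY'$, and fix $n\gg0$. By Lemma~\ref{GIT}(2), the derived direct image of $e^{n\nu}\F$ from the chart $X_I$ to $Y'$ can be computed on $P_I$. Since $P_I\to Y'$ is affine, it is the sheaf $\oo(n\Delta_I+\infty\partial_I)$, in which arbitrary poles are allowed along $\partial_I$. Charts with empty $Z_I$ contribute zero.

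So the higher direct images of $e^{n\nu}\F$ on $Y'$ are the cohomology sheaves of the \v Cech complex
$$\mathcal C^j:=\bigoplus_{|I|=j+1}\oo(n\Delta_I+\infty\partial_I).$$
Restricting to the generic point of $P$ shows that the components of the differential are, up to sign, inclusions between sheaves of rational functions. The terms of $\mathcal C$ need not be coherent, but by Lemma~\ref{base} its cohomology is.

For $N$ greater than all coefficients of the $n\Delta_I$, let $\mathcal C_N\subset\mathcal C$ be the subcomplex obtained by replacing $\infty$ with $N$. Let $y\in Y'$, and let $D_1,\dots,D_k$ be the components of $D$ through $y$. Their equations $x_1,\dots,x_k$ define a flat map from a neighbourhood of $y$ to $\aff^k$. There $\mathcal C$ is the pullback of a complex $\mathcal M$ of $\Z^k$-graded $\C[x_1,\dots,x_k]$-modules spanned by Laurent monomials. The subcomplex $\mathcal C_N$ comes from the sum of the graded pieces $\mathcal M_b$ with all $b_i\ge-N$.

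It follows that $\mathcal C_N\to\mathcal C$ is injective on cohomology. The cohomology of $\mathcal C$ is coherent and is the union of the images. Therefore $\mathcal C_N\to\mathcal C$ is a quasi-isomorphism for $N\gg0$.

(1) A graded module whose localization at the origin is zero vanishes. So $\mathcal M_b$ is acyclic as soon as some $b_i<-N$. Let $S\subset\{1,\dots,k\}$ be nonempty, and take $b_i<-N$ for $i\in S$ and $b_i\gg0$ for $i\notin S$. Then $\mathcal M_b$ has a basis indexed by the $I$ for which $\partial_I$ contains every $D_i$ with $i\in S$. Hence the sum of $\ve_I$ over these $I$ is zero. Inclusion-exclusion over $S$ gives (1).

(2) Line bundles are unipotent in $K_0(Y')$, so
$$\Phi(n,N):=\sum_I\ve_I\,[\oo(n\Delta_I+N\partial_I)]$$
is a polynomial in $n$ and $N$. For each large $n$ and all sufficiently large $N$, it is the class of the direct image of $e^{n\nu}\F$. So $\Phi$ does not depend on $N$. By the definition of $\delta^\infty$, the left hand side of (2) is $p_*\Phi(0,0)=m(z)p_*[\oo_{Y'}]$.
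\end{proof}

\begin{Corollary}\label{rat}
For every cycle $a$ on $Y'$ we have $f_{g*}h_*\pi^*a=m(z)\,p_*a$. The map $f_{g*}$ respects rational equivalence.
\end{Corollary}
\begin{proof}
Let $a$ be a subvariety with generic point $y$. Each point $y'\in\pi^{-1}(y)$ has the same residue field as $y$, and so contributes $m(h(y'))\,p_*a$. The open set $P_I$ contains exactly one such point if $y\notin\partial_I$, and none otherwise. So $\sum_{y'}m(h(y'))=m(z)$ by Lemma~\ref{key}(1).

If $\varphi$ is a nonzero rational function on $Z$, then $h_*\pi^*\mathrm{div}_{Y'}(\varphi)=\deg(h)\,\mathrm{div}_Z(\varphi)$. Hence $f_{g*}\mathrm{div}_Z(\varphi)$ is a multiple of $p_*\mathrm{div}_{Y'}(\varphi)$, which is rationally equivalent to zero.
\end{proof}

\subsection{The asymptotic formula}\label{asym}

\begin{Lemma}\label{large}
We have $\tau_Y\delta^\infty=Q$. Consequently, for every $\F\in K_0^T(X)$, we have $\tau_Y\delta(e^{n\nu}\F)=Q(e^{n\nu}\F)$ for $n\gg0$.
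\end{Lemma}
\begin{proof}
First step: we show that
\begin{equation}\label{one}
\tau_Y\,\delta^\infty(u_{g*}\GG)=f_{g*}\tau_{\ZZ_g}(\GG)\qquad\text{for }\GG\in K_0(\ZZ_g)_1 .
\end{equation}
Since $P$ is a scheme, $h_*[\oo_P]$ lies in $K_0(\ZZ_g)_1$. Since $\pi$ is \'etale,
$$\tau_{\ZZ_g}(h_*[\oo_P])=h_*\pi^*\big(\td(T_{Y'})\cap[Y']\big).$$
So \eqref{one} holds for $h_*[\oo_P]$, by Lemma~\ref{key}(2) and Corollary~\ref{rat}. The displayed class is $\deg(h)[Z]$ plus terms of lower dimension. As $Z$ varies, these classes span $A_*(\ZZ_g)$. By \S\ref{tau}, the $h_*[\oo_P]$ therefore span $K_0(\ZZ_g)_1$, and \eqref{one} follows.

Second step: we show that $\delta^\infty u_{g*}t_g=\delta^\infty u_{g*}$. Let $\GG$ be a sheaf on $\ZZ_g$ on which $g$ acts by a scalar different from $1$. We may assume that $\ZZ_g$ is nonempty, so that $\nu(g)=1$. Then $e^{n\nu}\GG$ has zero derived direct image from every open substack of $\ZZ_g$ to $Y$. By Lemma~\ref{GIT}(2) we get $\delta^\infty(u_{g*}\GG)=0$, as required.

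Third step: let $\F\in K_0(\ZZ_1)_g$, so that $\F$ is the $T$-equivariant pushforward of $\loc_g\F\in K_0(\ZZ_g)_g$. The pullback of $u_g$ to $X^\circ$ is the map $U\times^{U^g}(X^\circ)^g\to X^\circ$. Its source is a fibre bundle over the $T$-representation $U/U^g\cong\fu/\fu^g$, with fibre $(X^\circ)^g$ over the origin. The Koszul resolution of the origin gives
$$\F=u_{g*}\GG,\qquad\GG:=\lambda(\fu/\fu^g)\loc_g\F .$$
As $t_g\GG\in K_0(\ZZ_g)_1$, the first two steps give $\tau_Y\delta^\infty(\F)=f_{g*}\tau_{\ZZ_g}t_g(\GG)$. This is the term of $Q(\F)$ indexed by $g$, and the other terms vanish on $K_0(\ZZ_1)_g$. The last assertion of the lemma follows from \eqref{tail}.
\end{proof}

\subsection{Proof of Proposition~\ref{sheaves}}\label{end}
We return to the original notation, and argue by descending induction on $\dim K$. Let $\Theta(\GG)$ be the difference of the two sides.

Suppose that $\GG$ has a single $K$-weight. By Lemma~\ref{loc} applied to $T/K$, we can write $\loc_H\GG$ with a numerator of the same $K$-weight and with denominators $1-e^\mu$, $\mu\in K^\perp$. So both sides vanish if this weight is nonzero. It is therefore enough to consider $\Theta$ on $K_0^{T/K}(X^K)$.

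Suppose next that $\GG$ is the pushforward of a class $\GG'$ on $X^{K'}$, for a subtorus $K'\supsetneq K$. If $H\not\supset K'$, then $\loc_H\GG$ is supported on $X^{HK'}$. This set does not meet $X^{H,\circ}$, so the term indexed by $H$ vanishes. Lemma~\ref{fixed}, applied to $[X^K/G^K]$, gives
$$\delta_K(\GG)=\delta_{K'}\big(\lambda(\fu^K/\fu^{K'})\GG'\big).$$
Hence $\Theta(\GG)=0$ by the induction hypothesis for $K'$.

By the localization sequence, $\Theta(\GG)$ thus depends only on the restriction of $\GG$ to the open subset of $X^K$ where $T/K$ has finite stabilizers. Let $\nu\in\fc_K\cap\Lambda$ be trivial on these stabilizers. By Lemma~\ref{loc}(3), $\Theta(e^{n\nu}\GG)$ is a polynomial in $n\in\Z$.

For $H\supsetneq K$ we have $(\gamma_K,\xi_H)=|\gamma_K-\gamma_H|^2>0$. So we may choose $\nu$ with $(\nu,\xi_H)>0$ for each of the finitely many $H\supsetneq K$ with $X^{H,\circ}\ne\emptyset$. The pairings with $\xi_H$ of the weights in an expansion are bounded below, so
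$$\CT_H\big(e^{n\nu}\lambda(\fu^K/\fu^H)\loc_H\GG\big)=0\qquad\text{for }n\gg0 .$$
For large $n$ we are left with $\Theta(e^{n\nu}\GG)=\tau_Y\delta_K(e^{n\nu}\GG)-Q_K(e^{n\nu}\GG)$, which is zero by Lemma~\ref{large}. The polynomial therefore vanishes identically, and $\Theta(\GG)=0$. \qed

\section{The torus case}

In this section $G=T$. As noted in \S\ref{setup}, we can take the charts to be affine, and Theorem~\ref{GRR} applies to every cohomologically proper morphism $[X/T]\to Y$ with $X$ equivariantly embeddable. The class $\langle\ZZ_\Gamma\rangle^\vir$ is the restriction of $[X^\Gamma]^\vir$. We describe the multiplicities without reference to the cover.

Let $x\in X^H$ be a closed point with finite stabilizer in $T/H$. The normalization of its orbit closure is a toric variety. Let $\Sigma_x$ be the support of its fan, inside the real cocharacter space of $T/H$.

\begin{Proposition}\label{fan}
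We have $m_H(x)=1-e\big(\{\rho\in\Sigma_x\mid\langle\gamma_H,\rho\rangle=-1\}\big)$, where $e$ is the topological Euler characteristic.
\end{Proposition}
\begin{proof}
For $x\in X_I$, let $\sigma_I$ be the dual cone of $c_I(x)$. It is spanned by the cocharacters under which $x$ has a limit in $X_I$. Hence $\Sigma_x=\bigcup_i\sigma_i$, and $\sigma_I=\bigcap_{i\in I}\sigma_i$ because $X$ is separated. The point $x$ lies in $X_I^{H,\sst}$ exactly when the convex polyhedron $\sigma_I\cap\{\gamma_H=-1\}$ is empty. So
$$m_H(x)=\sum_{I:\ x\in X_I}\ve_I\big(1-e(\sigma_I\cap\{\gamma_H=-1\})\big),$$
and the claim follows by inclusion-exclusion.
\end{proof}

\begin{Example}
Let $\overline X$ be a smooth projective $T$-variety. Remove some components of the fixed locus, each of which has its normal weights in an open half-space. The local cohomology of a vector bundle along such a component has finite dimensional weight spaces. So the quotient of the complement is cohomologically proper over a point, and Corollary~\ref{HRR} applies to all its virtually smooth closed substacks.

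A small example of the same nature is $X=\aff^2\setminus\{0\}$ with $T=\Gm^2$, the coordinate functions having weights $(1,0)$ and $(0,1)$. The stack $\XX$ has no good moduli space, since its open point specializes to two closed points. Take $\gamma$ in the positive quadrant. For the open orbit the slice in Proposition~\ref{fan} consists of two points, so its multiplicity is $-1$. Each of the two coordinate subtori contributes one point of multiplicity $1$. Corollary~\ref{HRR} reads
$$\chi(\XX,e^{(a,b)})=-1+\int\frac{t^a\,dt}{1-t}+\int\frac{t^b\,dt}{1-t},$$
where the integrals are averages over circles of radius less than $1$. The right hand side is $1$ if $a,b\le0$, it is $-1$ if $a,b>0$, and it is $0$ otherwise. These are the contributions of $H^0(X,\oo)$ and $H^1(X,\oo)$.
\end{Example}

\section{Virtually smooth targets}

Morphisms of virtually smooth schemes are defined in \cite[Section 7.2]{FG}: the obstruction theories are related by a compatible map whose cone is perfect in $[-1,0]$. For a proper morphism of this kind one might hope to replace $\tau_Y$ by the Chern character of a direct image in $K^0(Y)$. This is not possible.

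\begin{Proposition}
There are a morphism $f:X\to Y$ of projective virtually smooth schemes, where $Y$ is an lci surface with its natural obstruction theory, and a line bundle $V$ on $X$, such that no $V'\in K^0(Y)$ satisfies
$$\ch(V')\td(T_Y^\vir)\cap[Y]^\vir=f_*\big(\ch(V)\td(T_X^\vir)\cap[X]^\vir\big).$$
\end{Proposition}
\begin{proof}
Let $S=\{F_0=0\}\subset\PP^3$ be a smooth quartic containing a line $\ell$, and put $L:=\oo_S(\ell)$. The pairing $H^1(T_S)\times H^1(\Omega_S)\to H^2(\oo_S)$ is perfect, and the embedded deformations of $S$ fill the annihilator of the hyperplane class. So there is a quartic form $F_1$ such that the Kodaira-Spencer class $\kappa$ of $F_0+\epsilon F_1$ satisfies $\kappa\cdot c_1(L)\ne0$. Put
\begin{align*}
Y&:=\{x^2=y^2=F_0+xyF_1=0\}\subset\aff^2\times\PP^3,\\
X&:=\{ux+vy=0\}\subset Y\times\PP^1,
\end{align*}
where $u,v$ are the coordinates on $\PP^1$. Give both schemes the obstruction theories defined by these equations. The projection $f$ is then a morphism of virtually smooth schemes, with cone $[\oo_{\PP^1}(-1)\to\Omega_{\PP^1}]$.

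Multiplying $ux+vy$ by $x$ and by $y$ shows that $xy=0$ on $X$. So $X$ maps to $S$, and we let $V$ be the pullback of $L$. We have $[Y]^\vir=4[S]$ and $[X]^\vir=4[S\times\mathrm{pt}]$, and both virtual tangent bundles restrict to $T_S$ on these cycles. The displayed identity would thus give $c_1(V'|_S)=c_1(L)$ in $\Pic(S)\otimes\C$. Taking determinants, some power $L^n$ with $n>0$ would extend to $Y$.

The subscheme $\{xy=0\}\subset Y$ is the product of $S$ with a fat point. As $H^1(\oo_S)=0$, the only extension of $L^n$ to it is the pullback from $S$. The obstruction to extending this pullback to $Y$ is $n\,\kappa\cdot c_1(L)\otimes xy$, which is not zero.
\end{proof}

\end{document}
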